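\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The growth rate of the Tower of Hanoi on graphs]
      {The Growth Rate of the Tower of Hanoi\\ on Paths and Other Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q25; Secondary 05C12, 68W40}
\keywords{Tower of Hanoi, restricted moves, four-in-a-row, growth rate,
Kraft equation}

\begin{document}

\begin{abstract}
We prove that the Tower of Hanoi on every connected graph of pegs has an
exact growth rate, and we give a variational formula for it.  Four pegs in
a row require $\exp((\gamma+o(1))\sqrt n)$ moves for $n$ disks, where
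$\gamma=1.52\ldots$\,; for any number $p\ge4$ of pegs in a row, the rate
lies strictly between the published bounds.  For cycles, stars and the
remaining graphs on four pegs, the formula reduces to a Kraft equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected undirected graph whose $p\ge3$ vertices are pegs.
A configuration assigns a peg to each of $n$ disks of distinct sizes, and
it is a tower if it uses a single peg.  A move takes one disk along an
edge and is legal if neither end of the edge holds a smaller disk.

For distinct pegs $a,b$, let $H_G(n;a,b)$ be the least number of moves
that carry a tower from $a$ to $b$.  Let $D_G(n)$ be the greatest distance
between two configurations.  On the complete graph $K_p$, the algorithm of
Frame \cite{Frame} and Stewart \cite{Stewart} takes
$2^{(1+o(1))((p-2)!\,n)^{1/(p-2)}}$ moves.  Chen and Shen \cite{CS},
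improving on Szegedy \cite{Sz}, proved a lower bound of the same form;
see \cite{Bo14,Gr} for refinements.  The puzzle on the path $P_p$ goes back
to Scorer, Grundy and Smith \cite{SGS} for $p=3$ and to Stockmeyer
\cite{St} for $p=4$.  Berend, Sapir and Solomon \cite{BSS} asked for its
complexity for general $p$ and proved
\begin{equation}\label{eq:bss}
   H_{P_p}(n;a,b)\;=\;
   O\Bigl(n^{\frac{p-3}{p-2}}\;3^{((p-2)!\,n)^{1/(p-2)}}\Bigr).
\end{equation}
The lower bound available to them was the one for $K_p$, with base $2$ in
place of $3$.  For four pegs this leaves $n^{-1/2}\ln H$ asymptotically
between $0.980$ and $1.554$.  We know of no later improvement of either
exponent.  Among other graphs, the star on four pegs was solved exactly by
Bousch \cite{Bo17}, and Chappelon and Matsuura \cite{CM} gave upper bounds
for larger stars.  Berend and Sapir \cite{BS16} characterized the directed
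graphs of subexponential growth.

Call a peg $u$ \emph{removable} if $G-u$ is connected.

\begin{theorem}[exact rate]\label{thm:main}
For every connected graph $G$ on $p\ge3$ pegs there is a constant
$c(G)>0$ such that, for all distinct pegs $a,b$ and as $n\to\infty$,
\[
   \ln H_G(n;a,b)\;\sim\;\ln D_G(n)\;\sim\;
   \Bigl(\frac{(p-2)!\,n}{c(G)}\Bigr)^{1/(p-2)} .
\]
Here $c(K_3)=1/\ln2$ and $c(P_3)=1/\ln3$.  For $p\ge4$,
\[
   c(G)\;=\;\lim_{m\to\infty}\frac{\tau(m)}{\ln m},
\]
where $\tau(m)$ is the value of the finite optimization problem in
Definition~\ref{def:schedule}, whose only data are the numbers $c(G-u)$
for the removable pegs $u$.
\end{theorem}

\begin{theorem}[paths]\label{thm:path}
There is an absolute constant $\lambda$ with $2.862<\lambda<2.876$ such
that, for every $p\ge3$,
\[
   1/c(P_p)\;=\;\ln3\cdot(\ln\lambda)^{p-3}.
\]
In particular $H_{P_4}(n;a,b)=\exp((\gamma+o(1))\sqrt n)$, where
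$\gamma=\sqrt{2\ln3\ln\lambda}$ satisfies $1.520<\gamma<1.524$.
\end{theorem}

The bound \eqref{eq:bss} corresponds to $\lambda=3$.  It therefore exceeds
the optimum by a factor $\exp(\Omega(n^{1/(p-2)}))$ for every $p\ge4$,
although for $p=4$ it follows the exact values tabulated in \cite{BSS}
closely.  The proof of Theorem~\ref{thm:main} shows that every $c(G)$, and
hence $\lambda$, can be computed to any prescribed accuracy.  We have not
found a closed form for $\lambda$.

A connected graph other than a path has at least three removable pegs,
and the variational problem can then often be solved.

\begin{theorem}[other graphs]\label{thm:other}
Let $G$ be a connected graph on $p\ge4$ pegs that is not a path.  Let
$c_1\ge c_2\ge c_3$ be the three largest of the numbers $c(G-u)$, $u$
removable, counted with multiplicity, and let $\kappa$ be the positive
root of
\begin{equation}\label{eq:kraft}
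   \frac1{1+e^{c_1/\kappa}}+\frac1{1+e^{c_2/\kappa}}
   +\frac1{1+e^{c_3/\kappa}}\;=\;1 .
\end{equation}
Then $c(G)\ge\kappa$, with equality if $c_1\le2c_3$.  Moreover
$c(G)>c(P_p)$, so the path is the unique slowest connected graph on $p$
pegs.
\end{theorem}

If $c_1=c_3$, then $\kappa=c_1/\ln2$.  This recovers the exponent of Chen
and Shen for $K_p$.  For stars and cycles with $p\ge4$ it gives
\[
   1/c(K_{1,p-1})=\ln3\cdot(\ln2)^{p-3},\qquad
   1/c(C_p)=\ln2\cdot\ln3\cdot(\ln\lambda)^{p-4},
\]
so the star algorithm of \cite{CM} has the optimal exponent.  On four pegs
the theorems cover every connected graph:
\[
\begin{array}{c|ccccc}
 G & K_4 & K_4-e & K_{1,3}+e & K_{1,3},\ C_4 & P_4\\ \hline
 \lim n^{-1/2}\ln H_G & 0.980\ldots & 1.049\ldots & 1.132\ldots
   & 1.234\ldots & 1.52\ldots
\end{array}
\]

The plan of the proof comes from Yokoyama's work on reversible pebbling
\cite{Yo}.  One replaces the cost by a counting function, encloses that
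function between two dual inequalities, and extracts the rate with a
supersolution, a subsolution and a Kraft equation.  In \cite{Yo} the
inequalities are read off from a known exact recursion.  No such recursion
is available here, and the schedules of Section~\ref{sec:count} take its
place.  We also use Frame and Stewart's device of parking the small disks
on a spare peg.  From \cite{Sz,CS} we take the idea of requiring only that
every disk move, and the observation that an idle small disk puts a peg
out of use.

\section{The counting functions}\label{sec:count}

A \emph{play} is a finite sequence of legal moves from an arbitrary
configuration.  A move \emph{touches} the two ends of its edge.  Plays can
be reversed, deleting disks from a play leaves a play, and no disk is ever
obstructed by a larger one.  We use these facts without comment.

For any graph $G$ and real $t$, let $U_G(t)$ be the greatest number of
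different disks that move in a play of length at most $e^t$.  For connected
$G$ and $t\ge0$, let $L_G(t)$ be the greatest $n$ with $D_G(n)\le e^t$.
Then
\[
   n\le L_G(t)\ \Longrightarrow\ D_G(n)\le e^t\ \Longrightarrow\
   H_G(n;a,b)\le e^t\ \Longrightarrow\ n\le U_G(t).
\]
Hence $L_G\le U_G$, and the asymptotic formula of Theorem~\ref{thm:main}
follows from
\begin{equation}\label{eq:goal}
   L_G(t)\;\sim\;U_G(t)\;\sim\;c(G)\,\frac{t^{p-2}}{(p-2)!}
   \qquad(t\to\infty).
\end{equation}
We prove \eqref{eq:goal} by induction on $p$.

\begin{lemma}[three pegs]\label{lem:three}
Relation \eqref{eq:goal} holds with $c(K_3)=1/\ln2$ and $c(P_3)=1/\ln3$.
\end{lemma}

\begin{proof}
Put $r=2$ for $K_3$ and $r=3$ for $P_3$.  It is classical that
$D_G(n)=r^n-1$, and that this is also the distance between the towers on
any two pegs of $K_3$, or on the two ends of $P_3$ \cite{SGS,HKP}.  Thus
$L_G(t)\ge t/\ln r-1$.

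Suppose that $n\ge2$ disks move in a play, and delete all other disks.
Among the moves of the two largest disks, some two consecutive ones are
made by different disks.  They use different edges, since the smaller disk
stands off the edge used by the larger one.  During each of these two
moves, the other $n-2$ disks form a tower on the peg off the edge.  So the
play has length at least $r^{n-2}+1$, and $U_G(t)\le t/\ln r+2$ for
$t\ge0$.
\end{proof}

Now let $G$ have $p\ge4$ pegs, and assume \eqref{eq:goal} for all smaller
connected graphs with at least three pegs.  Let $A$ be the set of removable
pegs; it contains the leaves of a spanning tree, so $|A|\ge2$.  Put
\[
   c_u=c(G-u)\quad(u\in A),\qquad c_-=\min_u c_u,\qquad c_+=\max_u c_u,
   \qquad s(t)=\frac{t^{p-3}}{(p-3)!}.
\]
Thus $L_{G-u}(t)\sim U_{G-u}(t)\sim c_us(t)$ for $u\in A$.  If $G'$ is $G$
with a non-removable peg deleted, or with any two pegs deleted, then
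\begin{equation}\label{eq:small}
   U_{G'}(t)=O(t^{p-4})=o(s(t)).
\end{equation}
Indeed, every disk stays in its component of $G'$, each component has at
most $p-2$ pegs, and at most one disk moves in a component with two pegs.

A \emph{wall of color $u$} is a play that does not touch the peg $u$.
During such a wall, a disk is either always or never on $u$, and the disks
that move form a play on $G-u$.  The next definition records which disks
take part in which members of a sequence of walls.  Each slot represents a
wall, and each level represents a disk, with larger disks at lower levels.

\begin{definition}[schedules]\label{def:schedule}
A \emph{schedule} of size $m\ge1$ and length $T\ge0$ consists of
\emph{slots} $0,1,\dots,m$.  Slot $i$ has a color $u_i\in A$, an opening
level $\beta_i\ge0$, and an \emph{active set} $X_i\subseteq[\beta_i,T)$.
The active set is a finite union of intervals of the form $[y,y')$, and
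its measure satisfies $|X_i|\le c_{u_i}$.  The end slots satisfy
\[
   u_0\ne u_m,\qquad \beta_0=\beta_m=0,\qquad X_0=X_m=\emptyset .
\]
Slot $i$ is \emph{open} at level $y$ if $\beta_i\le y$.  Whenever
$y\in[0,T)$ and $i<j$ are consecutive among the slots open at $y$, we
require:
\begin{enumerate}
\item[(S1)] if $u_i\ne u_j$, then $y\in X_i\cup X_j$;
\item[(S2)] if $u_i=u_j$, then $y$ lies in both or in neither of $X_i,X_j$.
\end{enumerate}
Let $\tau(m)$ be the supremum of the lengths of schedules of size at
most $m$.
\end{definition}

By (S1), the active sets cover $[0,T)$, so $\tau(m)\le mc_+$.  Four slots
of alternating colors show that $\tau(3)\ge c_->0$.  Once the colors and
the order of opening are fixed, maximizing $T$ is a linear program.  Its
variables are the measures of the sets of levels having given open slots
and given active slots.  Hence $\tau(m)$ is the largest value of finitely
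many linear programs.

\section{Two dual inequalities}\label{sec:dual}

\begin{lemma}[dual inequalities]\label{lem:dual}
Fix a schedule of size $m$ and length $T>0$, and put
$g=\lceil T/c_-\rceil$.  Fix also an integer $q\ge2$.  Then, as
$t\to\infty$,
\begin{align}
   L_G\bigl(t+\ln(8gm+1)\bigr)&\;\ge\;L_G(t)+\bigl(T-o(1)\bigr)s(t),
   \label{eq:primal}\\
   U_G(t)&\;\le\;U_G(t-\ln q)+\bigl(\tau(2q)+3c_++o(1)\bigr)s(t).
   \label{eq:dual}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:primal}]
Fix $\varepsilon\in(0,1)$, let $t$ be large, and put
$\sigma=(1-\varepsilon)s(t)$.  Take $n'=\lfloor T\sigma\rfloor$ disks,
number them $0,1,\dots$ from the largest, and give disk $k$ the level
$k/\sigma$.  At most $c_{u_i}\sigma+O(1)\le L_{G-u_i}(t)$ of these levels
lie in $X_i$.  Call a wall \emph{short} if its length is at most $e^t$.

We first carry the tower from $u_0$ to $u_m$ with $m-1$ short walls.  For
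a disk at level $y$ and slots $i<j$ that are consecutive among those open
at $y$, choose a peg as follows.  Take $u_i$ if $y\notin X_i$, take $u_j$
if $y\notin X_j$, and take any peg outside $\{u_i,u_j\}$ otherwise.  By
(S1) this is unambiguous.  By (S2) the chosen peg equals $u_i$ exactly
when $y\notin X_i$, and likewise for $j$.  For $0\le r<m$, let $\xi_r$ be
the configuration that puts each disk on the peg chosen for its pair with
$i\le r<j$.  Then $\xi_0$ and $\xi_{m-1}$ are the towers on $u_0$ and
$u_m$.

Compare $\xi_{r-1}$ with $\xi_r$.  The disks with level in $X_r$ are off
$u_r$ in both.  The other disks of level at least $\beta_r$ are on $u_r$ in
both.  The disks of level below $\beta_r$ keep their pegs and are larger
than all the rest.  So it suffices to rearrange the disks with level in
$X_r$ inside $G-u_r$, which takes one short wall of color $u_r$.  After
deleting disks or reversing, the same walls carry any subtower in either
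direction between $u_0$ and $u_m$.

Next we gather an arbitrary configuration on $u_m$, working upward from
the small disks in the usual way (compare \cite{BS06}).  Divide the disks
into at most $g$ groups of consecutive sizes, each with at most
$\lceil c_-\sigma\rceil\le\min_{u\in A}L_{G-u}(t)$ members.  Suppose that
all groups smaller than the current one are on $u_m$.  One short wall of
color $u_m$ takes the members of the current group that are off $u_m$ to a
peg outside $\{u_0,u_m\}$.  Carry the smaller groups to $u_0$, bring the
current group to $u_m$ with one short wall of color $u_0$, and carry the
smaller groups back.  This uses $2m$ short walls per group.  Hence any two
configurations of the $n'$ disks are joined by at most $4gm$ short walls.

Finally add $L_G(t)$ smaller disks.  Before each wall, bring them to the
peg that is its color, and at the end bring them to their target
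configuration.  Each of these at most $4gm+1$ steps takes at most $e^t$
moves.  Thus $D_G(L_G(t)+n')\le(8gm+1)e^t$.  Since $\varepsilon$ was
arbitrary, \eqref{eq:primal} follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dual}]
Take a play $w$ of length at most $e^t$ in which $n=U_G(t)$ disks move, and
delete all other disks.  Let $w_k$ be its restriction to the $k$ largest
disks.  Choose the greatest $k\le n$ for which $w_k$ is a concatenation of
at most $2q$ walls, of any colors.

Suppose that $k<n$.  Repeatedly cut off from $w_{k+1}$ the shortest
initial piece that touches every peg, until what remains is a wall.  Each
piece consists of two walls, its last move and the moves before it.  By
the choice of $k$ there are at least $q$ pieces.  They span disjoint parts
of $w$, one of which has length at most $e^t/q$.  Each of the $n-k-1$
smallest disks moves in that part, since every peg is touched there by a
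larger disk.  Hence
\begin{equation}\label{eq:cut}
   n\;\le\;k+1+U_G(t-\ln q),
\end{equation}
and this also holds if $k=n$.

It remains to bound $k$.  Write $w_k=W_1\cdots W_r$ with $r\le2q$, where
$W_i$ is a wall of color $u_i$.  Say that $W_i$ is \emph{open} for a disk
$d$ if $u_i\in A$ and the disks larger than $d$ touch every peg except
$u_i$ during $W_i$.  A wall open for $d$ is open for all smaller disks.

Call a disk of $w_k$ \emph{regular} if it moves only in walls that are open
for it.  Each wall $W_i$ makes only $O(t^{p-4})$ disks irregular.  If
$u_i\notin A$, this is \eqref{eq:small}.  Otherwise let $d$ be the smallest
disk that moves in $W_i$ although $W_i$ is not open for it.  The moves of
the larger disks in $W_i$ then miss two pegs, and \eqref{eq:small} applies
to them.

Call a regular disk \emph{active} in $W_i$ if $W_i$ is open for it and it
is off $u_i$ during $W_i$.  Such a disk must move in $W_i$.  Fix
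$\varepsilon>0$ and put $\sigma=(1+\varepsilon)s(t)$.  For large $t$, at
most $U_{G-u_i}(t)\le c_{u_i}\sigma$ disks are active in a wall of color
$u_i\in A$.  A regular disk stays on one peg between two consecutive walls
that are open for it.  It is therefore active in at least one of them if
their colors differ, and in both or neither if their colors agree.  These
are conditions (S1) and (S2).  Also, every regular disk moves, so it is
active somewhere.

Consider first the regular disks whose open walls all have one color.  By
(S2), such a disk is active in all its open walls.  In particular it is
active in a fixed wall that is open for the largest regular disk.  There
are thus at most $c_+\sigma$ of them.

If other regular disks exist, choose walls $W_i,W_j$ of different colors,
with $i<j$, that are open for the largest of them.  Set aside the at most
$2c_+\sigma$ disks active in $W_i$ or $W_j$.  Give the $k'$ remaining
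disks, from the largest down, the intervals of levels
$[0,1/\sigma),[1/\sigma,2/\sigma),\dots$\,.  Turn each wall among
$W_i,\dots,W_j$ with color in $A$ into a slot.  The slot opens with the
first of these disks for which the wall is open, or at level $k'/\sigma$
if there is none.  Its active set is the union of the intervals of its
active disks.  This is a schedule of size less than $2q$ and length
$k'/\sigma$, so $k'\le\tau(2q)\sigma$.  Altogether
\[
   k\;\le\;\bigl(\tau(2q)+3c_+\bigr)\sigma+O(t^{p-4}).
\]
Together with \eqref{eq:cut}, this proves \eqref{eq:dual}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The exact rate}
Put
\[
   \underline c=\liminf_{t\to\infty}\frac{(p-2)!\,L_G(t)}{t^{p-2}},\qquad
   \overline c=\limsup_{t\to\infty}\frac{(p-2)!\,U_G(t)}{t^{p-2}} .
\]
For fixed $\delta>0$ we have
$\sum_{0\le j\le t/\delta}s(t-j\delta)\sim t^{p-2}/((p-2)!\,\delta)$.
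Summing the inequalities of Lemma~\ref{lem:dual} along arithmetic
progressions therefore gives
\begin{equation}\label{eq:sandwich}
   \frac{T}{\ln\bigl(8m\lceil T/c_-\rceil+1\bigr)}\;\le\;\underline c
   \;\le\;\overline c\;\le\;\frac{\tau(2q)+3c_+}{\ln q}
\end{equation}
for every schedule of size at most $m$ and length $T>0$, and every
$q\ge2$.  In particular $0<\underline c\le\overline c<\infty$.

Since $T\le mc_+$, the denominator on the left is at most $2\ln m+O(1)$.
Hence $\tau(m)=O(\ln m)$.  Using this bound in the same denominator gives
$\tau(m)\le\underline c\,\ln m+O(\ln\ln m)$.  The last inequality of
\eqref{eq:sandwich}, with $q=\lfloor m/2\rfloor$, gives
$\tau(m)\ge\overline c\,\ln m-O(1)$.  Thus $\underline c=\overline c$.
Writing $c(G)$ for the common value, we obtain \eqref{eq:goal} and
\[
   \tau(m)=c(G)\ln m+O(\ln\ln m).
\]
This completes the induction and proves Theorem~\ref{thm:main}.

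The two sides of \eqref{eq:sandwich} supply explicit bounds that converge
to $c(G)$.  Since $\tau(m)$ is nondecreasing and homogeneous of degree one
in the numbers $c_u$, induction on $p$ shows that $c(G)$ is computable.

\subsection{Spans}\label{sec:spans}
Both supersolutions below use the same bookkeeping.  Fix a schedule of
length $T$.  A \emph{span} at level $y\le T$ is a pair $i<j$ of open slots
of different colors.  It is \emph{intact} at $y$ if $y<T$ and the color
changes exactly once along the open slots from $i$ to $j$.  Otherwise it is
\emph{broken}.  By (S1) and (S2), an intact span has $y\in X_i\cup X_j$.
In particular $(0,m)$ is broken at level $0$.  If $(i,j)$ is broken at a
level $y<T$, then one of the following holds:
\begin{enumerate}
\item[(a)] some open slot $k$ with $i<k<j$ has a third color;
\item[(b)] some open slots $k,l$ with $i<k<l<j$ have $u_k=u_j$ and
$u_l=u_i$.
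\end{enumerate}

Given a base $\rho>1$, put
\[
   h_i(y)=\rho^{|X_i\cap[y,T)|}\in[1,\rho^{c_{u_i}}],\qquad
   Z_{ij}(y)=(j-i)\,\rho^{y-T}h_i(y)h_j(y).
\]
Let $(i,j)$ be a span at $y$, and let $y'\ge y$ be the first level at which
it is broken.  Since $X_i\cup X_j$ covers $[y,y')$, we have
\begin{equation}\label{eq:drift}
   Z_{ij}(y)=\rho^{\omega}Z_{ij}(y'),\qquad
   \omega=|X_i\cap X_j\cap[y,y')|\ge0 .
\end{equation}
In cases (a) and (b), splitting $j-i$ gives respectively
\begin{equation}\label{eq:split}
   Z_{ij}=\frac{h_j}{h_k}Z_{ik}+\frac{h_i}{h_k}Z_{kj},\qquad
   Z_{ij}=\frac{h_j}{h_k}Z_{ik}+\frac{h_ih_j}{h_kh_l}Z_{kl}
          +\frac{h_i}{h_l}Z_{lj},
\end{equation}
with all terms evaluated at $y$.  Finally, $Z_{ij}(T)\ge1$ and
$Z_{0m}(0)=m\rho^{-T}$.

\subsection{The lower bound for paths}
For $p\ge4$, the removable pegs of $P_p$ are its two ends, and both have
$c_u=c(P_{p-1})$.  Let $\tau_*$ be the function $\tau$ for two colors with
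$c_u=1$.  Rescaling the levels gives $\tau=c(P_{p-1})\,\tau_*$.  By
Theorem~\ref{thm:main} for $P_4$, we may define $\lambda>1$ by
\[
   \lim_{m\to\infty}\frac{\tau_*(m)}{\ln m}=\frac1{\ln\lambda}.
\]
Then $c(P_p)=c(P_{p-1})/\ln\lambda$ for all $p\ge4$.  This is the formula
of Theorem~\ref{thm:path}, and it remains to estimate $\lambda$.

Let $\theta=0.465$, let
$(\pi_1,\pi_2,\pi_3)=(1-\theta-\theta^2,\ \theta^2,\ \theta)$, and put
\[
   \mu=\pi_1^{-\pi_1}\pi_2^{-\pi_2}\pi_3^{-\pi_3}
      =e^{1.0516\ldots}=2.8623\ldots\,.
\]
For positive $h,h',v$, the arithmetic--geometric mean inequality with
weights $\pi_1,\pi_2,\pi_3$ gives
\begin{equation}\label{eq:amgm}
   h'+\frac{h'}{v}+hv^{\theta}\;\ge\;\mu\,h^{\theta}(h')^{1-\theta}.
\end{equation}
Our supersolution is
\[
   \Phi(h,h')=\min\bigl(h^{\theta}(h')^{1-\theta},\
                        h^{1-\theta}(h')^{\theta}\bigr).
\]
It is symmetric, nondecreasing in each variable, and homogeneous of degree
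one.  It satisfies $\Phi(h,h')\le\sqrt{hh'}$, and
$\Phi(v,1)=v^\theta$ for $v\ge1$.

\begin{lemma}[supersolution]\label{lem:super}
Consider a schedule with two colors and $c_u=1$, and take $\rho=\mu$.  If
the span $(i,j)$ is broken at $y$, then $Z_{ij}(y)\ge\Phi(h_i(y),h_j(y))$.
\end{lemma}

\begin{proof}
We use induction on $j-i$.  For $y=T$ the right-hand side is $1$ and the
claim holds.  Otherwise we are in case (b).  Let $y_1,y_2,y_3\ge y$ be the
first levels at which $(i,k)$, $(k,l)$, $(l,j)$ are broken.  Let
$\Phi_1,\Phi_2,\Phi_3\ge1$ be the lower bounds that the induction
hypothesis gives for $Z_{ik}(y_1)$, $Z_{kl}(y_2)$, $Z_{lj}(y_3)$.  Put
\[
   y_*=\min(y_1,y_2,y_3),\quad h=h_i(y),\quad h'=h_j(y),\quad
   v=h_k(y_*),\quad v'=h_l(y_*).
\]

Let $\omega=|X_k\cap X_l\cap[y,y_2)|$.  Every level in $[y,y_*)$ lies in
$X_i\cup X_k$, so
\[
   \omega\;\ge\;|X_l\cap[y,y_*)|-|X_i\cap[y,T)| .
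\]
Equivalently, $\mu^\omega\ge h_l(y)/(v'h)$.  Symmetrically,
$\mu^\omega\ge h_k(y)/(vh')$.  Combining these bounds with
\eqref{eq:drift}, \eqref{eq:split} and $h_k(y),h_l(y)\le\mu$, we get
\begin{equation}\label{eq:three}
   \mu Z_{ij}(y)\;\ge\;h'\Phi_1
   +\max\Bigl(\frac hv,\frac{h'}{v'}\Bigr)\Phi_2+h\Phi_3 .
\end{equation}

If $y_*=y_3$, then $\Phi_3\ge\Phi(v',1)=(v')^\theta$.  The right-hand side
of \eqref{eq:three} is then at least $h'+h'/v'+h(v')^\theta$, which is at
least $\mu\Phi(h,h')$ by \eqref{eq:amgm}.  The case $y_*=y_1$ is symmetric.

If $y_*=y_2$, then $\Phi_2=\Phi(v,v')$.  By homogeneity and monotonicity,
the middle term of \eqref{eq:three} is at least $\Phi(h,h')$.  The outer
terms add up to at least $h+h'\ge2\Phi(h,h')$.  Since $\mu<3$, the claim
follows again.
\end{proof}

Applied to $(0,m)$ at level $0$, the lemma gives $m\ge\mu^T$ for every
schedule.  Hence $\lambda\ge\mu>2.862$.

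\subsection{The upper bound for paths}
We construct a schedule of any length $T$, with two colors and $c_u=1$,
and denote its size by $m(T)$.  For $T\le0$ we use only the two end slots
and put $m(T)=1$.  For $T>0$ we place four slots between the ends, so that
the six colors alternate.  From left to right their data are as follows,
with all active sets intersected with $[0,T)$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 \text{opening level} & 0 & 0 & \frac12 & \frac12\\ \hline
 \text{active set} & [0,1) & [0,\frac12)\cup[1,\frac32)
   & [\frac12,1)\cup[\frac32,2) & [\frac12,\frac32)
\end{array}
\]
Below level $\frac12$ only the first two of these slots are open, and both
are active, so (S1) holds.  From level $\frac12$ on there are five gaps
between consecutive slots.  From left to right, (S1) holds in them up to
the levels
\[
   1,\quad\tfrac32,\quad2,\quad2,\quad\tfrac32 .
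\]
From the stated level on, neither side of the gap is ever active again.
We may therefore fill each gap with a translate of the schedule of the
remaining length, starting at that level.  Consecutive open slots always
have different colors, so (S2) is vacuous.  We obtain
\[
   m(T)=m(T-1)+2m(T-\tfrac32)+2m(T-2)\qquad(T>0).
\]
Let $\nu=2.8751\ldots$ be the positive root of
$\nu^{-1}+2\nu^{-3/2}+2\nu^{-2}=1$.  Induction gives $m(T)\le\nu^{T+2}$
for $T\ge-2$.  Hence $\lambda\le\nu<2.876$, which completes the proof of
Theorem~\ref{thm:path}.

On $P_4$, with pegs $1,2,3,4$, the construction is a short algorithm.
Divide the $4k$ largest disks into four blocks of $k$ consecutive disks,
and let the other disks form a fifth block.  Listing the pegs of the blocks
from the largest block down, the algorithm is
\begin{gather*}
   11111\Rightarrow11444\to21444\Rightarrow21411\to41411\\
   \Rightarrow41414\to42414\Rightarrow42411\to44411\Rightarrow44444 .
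\end{gather*}
Each $\Rightarrow$ is a recursive transfer between the end pegs.  Each
$\to$ rearranges two blocks on three consecutive pegs.  For
$H(n)=H_{P_4}(n;1,4)$ and $n\ge4k$, this gives
\[
   H(n)\;\le\;H(n-2k)+2H(n-3k)+2H(n-4k)+4\cdot3^{2k}.
\]

\subsection{Other graphs}
Let $G$ be as in Theorem~\ref{thm:other}.  Either $G$ is a cycle or it has
a spanning tree with at least three leaves, so $|A|\ge3$.  Number the
colors so that $c_1\ge c_2\ge c_3\ge\cdots$.  The left-hand side of
\eqref{eq:kraft} increases from $0$ to $\frac32$ with $\kappa$, so the root
is unique.  Put
\[
   \rho=e^{1/\kappa},\qquad x_u=\rho^{-c_u},\qquad z_u=\frac{x_u}{1+x_u}.
\]
Then $z_1\le z_2\le z_3$ and $z_1+z_2+z_3=1$.  In particular
$x_1\le\frac12\le x_3$, and
\begin{equation}\label{eq:z}
   z_w=x_w(z_u+z_v)\qquad\text{whenever }\{u,v,w\}=\{1,2,3\}.
\end{equation}

To obtain a schedule of length $T>0$ with end colors $u,v$, insert a slot
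of the third color $w$.  Let it open at $0$ and be active on
$[0,\min(c_w,T))$, and continue in both gaps from level $c_w$.  The sizes
satisfy $m_w(T)=m_u(T-c_w)+m_v(T-c_w)$, with $m_w(T)=1$ for $T\le0$.  By
\eqref{eq:z} and induction, $m_w(T)\le(z_w/z_1)\rho^{T+c_1}$ for
$T\ge-c_1$.  Hence $c(G)\ge\kappa$.

Since $x_3\ge\frac12$, we have $\kappa\ge c_3/\ln2$.  Starting from
$c(K_3)>c(P_3)$, induction on $p$ gives $c_3\ge c(P_{p-1})$ and therefore
\[
   c(G)\;\ge\;c(P_{p-1})/\ln2\;>\;c(P_{p-1})/\ln\lambda\;=\;c(P_p).
\]

Now assume $c_1\le2c_3$.  To bound $\tau$ from above, we may raise $c_w$ to
$c_3$ for all $w>3$.  Define symmetric weights on pairs of distinct colors
by
\[
   V_{12}=z_3,\qquad V_{1w}=z_2,\qquad V_{2w}=z_1,\qquad
   V_{ww'}=2x_1z_2\qquad(w,w'\ge3).
\]
All of them lie in $(0,1)$.  We claim that, for distinct colors $u,v,w$,
\begin{equation}\label{eq:weights}
   V_{uv}\le x_w(V_{uw}+V_{wv}),\qquad x_u+x_v+x_ux_v\ge1 .
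\end{equation}

The first inequality is \eqref{eq:z} if the three colors include both $1$
and $2$.  If $u,v\ge3$, it is an equality for $w=1$, it follows from
$x_1z_2\le x_2z_1$ for $w=2$, and it follows from $2x_3\ge1$ for $w\ge3$.
Up to symmetry, the remaining case is $u\in\{1,2\}$ and $v,w\ge3$.  There
$V_{uv}=V_{uw}\le z_2$, so it suffices to show $1-x_3\le2x_1x_3$.  This is
a rearrangement of $z_1+2z_3\ge1$.

For the second inequality it suffices to show $(1+x_1)(1+x_2)\ge2$.  This
is clear if $x_1\ge\sqrt2-1$.  Otherwise $c_1\le2c_3$ gives
$x_3\le\sqrt{x_1}<1/\sqrt2$, so $z_3<\sqrt2-1$ and
\[
   \frac1{1+x_1}+\frac1{1+x_2}=1+z_3<\sqrt2 .
\]
The product of these two fractions is then less than $\frac12$.  This
proves \eqref{eq:weights}.

We now show, by induction on $j-i$, that every span satisfies
$Z_{ij}(y)\ge V_{u_iu_j}$.  By \eqref{eq:drift} we may assume that the span
is broken at $y$.  The case $y=T$ is clear.  For $y<T$, use
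$h_i,h_j\ge1$, $1/h_k\ge x_{u_k}$ and $1/h_l\ge x_{u_l}$ in
\eqref{eq:split}.  Cases (a) and (b) then follow from the first and second
inequalities of \eqref{eq:weights}, respectively.

For the span $(0,m)$ this gives $m\ge\rho^T\min_{u\ne v}V_{uv}$.  Hence
$\tau(m)\le\kappa\ln m+O(1)$ and $c(G)\le\kappa$, which completes the proof
of Theorem~\ref{thm:other}.

\end{document}
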